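# The two-queue time-limited polling model at every load: a two-dimensional Spitzer formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server alternates between two queues and stays an exponential time at each. Kapodistria, Saxena, Boxma and Kella found the joint stationary workload transform for symmetric fluid input in the heavy-traffic limit. We determine it at every stable load, without symmetry, for an arbitrary bivariate subordinator as input. The two unknown boundary laws are infinitely divisible, and their Lévy measures are given by a geometrically convergent series of positive terms. For fluid input we evaluate every term. The boundary laws are then sums of independent exponential variables, and the joint distribution function is an explicit series. The same method solves two parallel queues with arbitrarily dependent subordinator inputs.

## 1. Known results and what is new

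Kapodistria, Saxena, Boxma and Kella [1] study this model with constant fluid input.

- For identical queues, they compute the heavy-traffic limit of the joint workload transform (Theorem 5.6, in arXiv numbering). They show that the limiting total workload is a sum of exponential variables (Lemma 5.4).
- At a fixed load they treat only identical queues. They obtain a contour integral involving an elliptic conformal map, subject to an analytic continuation that is not carried out.
- For Lévy input they prove a diffusion limit. They study its stationary law in the degenerate case arising from fluid input.

For independent compound Poisson inputs, Saxena, Boxma, Kapodistria and Núñez Queija [2] find the marginal laws. They discuss the joint law as an open problem, and reduce it to a boundary value problem when the queues are identical.

More is known about the diffusion limits. Franceschi and Raschel [3] solve nondegenerate Brownian motion with normal reflection in the quadrant. Franceschi, Ichiba, Karatzas and Raschel [4] and Dreyfus, Flin and Franceschi [5] solve degenerate models with oblique reflection, and [4] also finds sums of exponentials. These results do not give the law of the queueing system before the limit.

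To my knowledge, the following results are new.

1. **Theorem 1** gives the joint law at every stable load, for asymmetric queues and arbitrary dependent subordinator inputs. Only finite means are required. It covers the models of [2] and of [1, §§2–6].
2. **Theorem 2** gives elementary formulas for fluid input, including the joint distribution function.
3. **Corollary 3** recovers the main theorem of [1] as a limit and removes its symmetry assumption. In the symmetric case it also gives the exact error of the heavy-traffic approximation for the total workload.
4. **Theorem 4** is the analogue of Theorem 1 for two parallel queues.

Visit times are exponential throughout. The renewal visit times allowed in the diffusion limit of [1, §7] are not treated.

Boxma and Ivanovs [6] used Wiener–Hopf factors of auxiliary Lévy processes for coupled queues with independent inputs. Here one factorization does not suffice, because each boundary transform appears inside the equation for the other. We show that the equations become a linear contraction once both transforms have suitable logarithms. We then prove that these logarithms exist by a continuity argument in the arrival rate.

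## 2. Model and results

Throughout, $\{j,k\}=\{1,2\}$ and $\mathbb H=\{s\in\mathbb C:\operatorname{Re}s\ge0\}$. We take both service speeds equal to 1. For general speeds $\mu_j$, divide the input and content of queue $j$ by $\mu_j$.

The server position $I(t)$ is a Markov chain on $\{1,2\}$ that leaves $j$ at rate $c_j>0$. Its stationary law is $p_j=c_k/(c_1+c_2)$. The input $J=(J_1,J_2)$ is an independent bivariate subordinator:
$$
Ee^{-s\cdot J(t)}=e^{-t\eta(s)},\qquad \eta(s)=b\cdot s+\int(1-e^{-s\cdot x})\,\nu(dx).
$$
Let $\rho_j=EJ_j(1)$. We assume stability: $\delta_j:=p_j-\rho_j>0$ for $j=1,2$. Put
$$
A_j(t)=\int_0^t1\{I(u)=j\}\,du,\qquad X_j=J_j-A_j .
$$
With $I$ and the increments of $J$ extended to stationary processes on $\mathbb R$, the stationary workload is $V_j(t)=\sup_{u\le t}(X_j(t)-X_j(u))$. The chain $I$ is reversible, so time reversal gives
$$
(V_1,V_2,I)\overset d=\Big(\sup_{t\ge0}X_1(t),\ \sup_{t\ge0}X_2(t),\ I(0)\Big),\qquad I(0)\sim p. \tag{1}
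$$
Let $W_j$ have the law of $V_j$ given $\{V_k=0,\ I=k\}$. Write
$$
w_j(s)=Ee^{-sW_j},\qquad z_j(s_1,s_2)=c_j+\eta(s_1,s_2)-s_j .
$$

### General input

Start the server at queue $k$, and define
$$
\tau_k(x)=\inf\{t:X_k(t)<-x\},\qquad Z_j(x)=X_j(\tau_k(x)).
$$
Thus $Z_j(x)$ is the net input to queue $j$ while a backlog $x$ is cleared from queue $k$. It is a one-dimensional Lévy process in $x$, whose exponent is identified in Lemma 5. Using a copy of $Z_j$ independent of $J$, put
$$
Y_j(t)=J_j(t)-t+Z_j(J_k(t)).
$$
For $x>0$ and Borel $B\subset(0,\infty)$, define
$$
K_j(x,B)=P(Z_j(x)\in B),\qquad
\gamma_j(B)=\int_0^\infty\Big[P(Z_j(t)\in B)+e^{-c_jt}P(Y_j(t)\in B)\Big]\frac{dt}t .
$$
For a measure $\Lambda$ on $(0,\infty)$, write $\Lambda K_j=\int\Lambda(dx)K_j(x,\cdot)$.

**Theorem 1.** *The laws of $W_1$ and $W_2$ are infinitely divisible, with*
$$
w_j(s)=\exp\Big(-\int_0^\infty(1-e^{-sy})\,\Pi_j(dy)\Big),\qquad
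\Pi_j=\gamma_j+\gamma_kK_j+\gamma_jK_kK_j+\gamma_kK_jK_kK_j+\cdots. \tag{2}
$$
*There are $C<\infty$ and $\omega<1$ such that the integral of $1\wedge y$ against the $n$-th term is at most $C\omega^n$. For $s\in\mathbb H^2$ at which the denominator is nonzero,*
$$
Ee^{-s_1V_1-s_2V_2}=\frac{(z_2(s)+c_1)\,\delta_1s_1w_2(s_2)+(z_1(s)+c_2)\,\delta_2s_2w_1(s_1)}{c_1c_2-z_1(s)z_2(s)}. \tag{3}
$$

### Fluid input

Now let $J_j(t)=\rho_jt$ with $0<\rho_j<p_j$. Put
$$
\delta=1-\rho_1-\rho_2,\qquad r_j=\frac{c_j\rho_j}{c_k(1-\rho_j)}\in(0,1).
$$
Set $q_{j,0}=C_{j,0}=1$, and for $n\ge1$ set
$$
q_{j,n}=r_jq_{k,n-1},\qquad C_{j,n}=q_{k,n-1}C_{k,n-1}.
$$
So $q_{j,n}=r_jr_kr_j\cdots$ has $n$ factors, and $C_{j,n}\le\max(r_1,r_2)^{n(n-1)/2}$. For $n\ge0$ define
$$
\beta_{j,n}=\frac{c_j(1-\rho_k)}{\delta}\cdot\frac{(1-q_{j,n})(1-q_{k,n+1})}{q_{j,n}} .
$$
Let $\mathcal E_1,\mathcal E_2,\dots$ be independent exponential variables of mean 1.

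**Theorem 2.** *For fluid input the following hold.*

(a) *$W_j\overset d=\sum_{n\ge1}\mathcal E_n/\beta_{j,n}$. The law of $V_1+V_2$ is the mixture of the laws of $W_1$ and $W_2$ with weights $\delta_2/\delta$ and $\delta_1/\delta$.*

(b) *For $x_1,x_2\ge0$ and $i\in\{1,2\}$,*
$$
P(V_1\le x_1,V_2\le x_2\mid I=i)=1+\sum_{n\ge1}(-1)^n\sum_{j=1}^2C_{j,n}\,q_{j,n}^{\,1\{i=j\}}\,e^{-\beta_{j,n}x_j-\beta_{k,n-1}x_k}.
$$

## 3. Preliminaries

We use three standard facts about a real Lévy process $R$ with $Ee^{-sR(t)}=e^{-t\Psi(s)}$ for $s\in i\mathbb R$. See [7, Chapters VI–VII] and [8, Chapter 6].

**(F1)** If $R$ has bounded variation, then $E(1\wedge|R(t)|)\le C(1\wedge t)$. For $c>0$, Frullani's integral gives
$$
\frac c{c+\Psi(s)}=\exp\Big(-\int_0^\infty e^{-ct}\,E\big(1-e^{-sR(t)}\big)\frac{dt}t\Big).
$$

**(F2) Wiener–Hopf factorization.** Suppose $R(t)\to-\infty$. The measure $\gamma(dy)=\int_0^\infty P(R(t)\in dy)\,dt/t$ on $(0,\infty)$ integrates $1\wedge y$, and
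$$
\Psi(s)=\kappa(-s)\exp\int_0^\infty(1-e^{-sy})\,\gamma(dy),\qquad s\in i\mathbb R.
$$
Here $\kappa$ is the Laplace exponent of a nonzero subordinator, the suitably normalized descending ladder height process.

**(F3) Kendall's identity.** Suppose $R$ has no positive jumps and is not monotone. With $S(y)=\inf\{t:R(t)>y\}$,
$$
t\,P(S(y)\in dt)\,dy=y\,P(R(t)\in dy)\,dt\quad\text{on }(0,\infty)^2 .
$$

### Balance equations

Write $V_j(t)=V_j(0)+X_j(t)+L_j(t)$. The regulator $L_j$ is 1-Lipschitz, and $L_j'=0$ almost everywhere outside $\{V_j=0,I=j\}$. Almost everywhere on that set, $0=V_j'=b_j-1+L_j'$. Hence
$$
dL_j=(1-b_j)\,1\{V_j=0,\ I=j\}\,dt .
$$
Stationarity gives $EL_j(1)=\delta_j$, so $P(V_j=0,I=j)=\delta_j/(1-b_j)>0$.

Let $\phi_j(s)=E[e^{-s\cdot V};I=j]$. Apply the change-of-variables formula to $e^{-s\cdot V(t)}1\{I(t)=j\}$, compensate the jumps of $J$ and $I$, and take stationary expectations. This gives
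$$
z_j(s)\phi_j(s)-c_k\phi_k(s)=-\delta_js_jw_k(s_k),\qquad s\in\mathbb H^2. \tag{4}
$$
Solving these two equations for $\phi_1+\phi_2$ yields (3). It remains to prove (2).

### The first-passage process

**Lemma 5.** *The process $Z_j$ is a Lévy process of bounded variation. Its drift coefficient is $d_j=b_j/(1-b_k)\in[0,1)$, and $Z_j(x)/x\to-\delta_j/\delta_k$ almost surely.*

*For $s\in i\mathbb R$, write $Ee^{-sZ_j(x)}=e^{-x\Phi_j(s)}$. Let $s^*\in\mathbb H^2$ have $j$-th coordinate $s$ and $k$-th coordinate $\Phi_j(s)$, and put $\zeta_j(s)=c_j/z_j(s^*)$. Then*
$$
\Phi_j(s)=\eta(s^*)+c_k(1-\zeta_j(s)), \tag{5}
$$
$$
\zeta_j(s)=\exp\Big(-\int_0^\infty e^{-c_jt}\,E\big(1-e^{-sY_j(t)}\big)\frac{dt}t\Big), \tag{6}
$$
$$
\delta_k\,\Phi_j(s)\,w_j(s)=-\delta_j\,s\,\zeta_j(s)\,w_k(\Phi_j(s)). \tag{7}
$$

*Proof.* The process $X_k$ has no negative jumps and can decrease only while $I=k$. So at time $\tau_k(x)$ we have $X_k=-x$ and $I=k$ almost surely. By the strong Markov property, $(J_j(\tau_k(x)),A_j(\tau_k(x)))$ is a bivariate subordinator in $x$. The difference of its coordinates is $Z_j$. The limit of $Z_j(x)/x$ follows from $X_i(t)/t\to-\delta_i$.

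Let $T(a)$ be the time spent at queue $j$ before $A_k$ exceeds $a$. It is a compound Poisson process with rate $c_k$ and exponential jumps of rate $c_j$. Put $\xi(a)=X(a+T(a))$. For $0<a<x$, the process $X_k$ stays at or above $-a$ up to time $a+T(a)$. The Markov property at that time gives
$$
e^{-x\Phi_j(s)}=E\exp\big(-s\xi_j(a)-\Phi_j(s)(x+\xi_k(a))\big).
$$
Conditioning on $T(a)$, we get
$$
1=Ee^{-s^*\cdot\xi(a)}=\exp\Big(-a\big[\eta(s^*)-\Phi_j(s)+c_k(1-\zeta_j(s))\big]\Big).
$$
This holds for every $a>0$, which proves (5).

As $|s|\to\infty$ we have $\Phi_j(s)=d_js+o(|s|)$ and $\eta(s^*)=b\cdot s^*+o(|s|)$, while $|\zeta_j|\le1$. So (5) gives $d_j=b_j+b_kd_j$. Since $b_1+b_2\le\rho_1+\rho_2<1$, we have $d_j<1$.

The process $Y_j$ is a Lévy process of bounded variation with exponent $\eta(s^*)-s$. Hence (F1) gives (6).

Finally, (5) says that $z_k(s^*)=c_k\zeta_j(s)$. At the point $s^*$, add equation (4) for index $k$ to $\zeta_j(s)$ times equation (4) for index $j$. The left sides cancel, leaving (7). ∎

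Equation (5) also computes $\Phi_j$. As a function of the $k$-th coordinate of $s^*$, its right side maps $\mathbb H$ into $\mathbb H$ with Lipschitz constant at most $\rho_k(1+c_k/c_j)=\rho_k/p_k<1$.

## 4. Proof of Theorem 1

Let $\mathcal M$ be the space of real signed Radon measures $\Lambda$ on $(0,\infty)$ with $\int(1\wedge y)\,|\Lambda|(dy)<\infty$. For $\Lambda\in\mathcal M$ write
$$
\Lambda[s]=\int(1-e^{-sy})\,\Lambda(dy),\qquad s\in\mathbb H.
$$
This function is continuous on $\mathbb H$ and analytic in its interior. By dominated convergence it is $o(|s|)$ at infinity. It determines $\Lambda$, because its derivative is the Laplace transform of $y\Lambda(dy)$. By (F1) and (F2), $\gamma_j\in\mathcal M$.

### 4.1 Contraction

**Lemma 6.** *There are $\ell>0$ and $\omega<1$ such that, for the norm $\|\Lambda\|=\int(\ell\wedge y)\,|\Lambda|(dy)$,*
$$
\|\Lambda K_j\|\le\omega\|\Lambda\|\qquad(\Lambda\in\mathcal M,\ j=1,2).
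$$

*Proof.* Let $f(y)=\ell\wedge y^+$. It suffices to show that $Ef(Z_j(x))\le\omega f(x)$ for all $x>0$.

Let $\nu_j$ be the Lévy measure of $Z_j$. Since $f$ is nondecreasing and subadditive,
$$
Ef(Z_j(x))\le x\Big(d_j^++\int f\,d\nu_j\Big).
$$
We have $d_j<1$, and $\int f\,d\nu_j\to0$ as $\ell\downarrow0$. Fix $\ell$ so that the bracket is less than 1 for both $j$. This handles $x\le\ell$.

For $x\ge\ell$ we have $Ef(Z_j(x))\le f(x)\,(1-g(x))$, where $g(x)=P(Z_j(x)<0)$. The function $g$ has three properties:

- It is lower semicontinuous, since the law of $Z_j(x)$ is weakly continuous in $x$.
- It tends to 1 at infinity.
- It is positive on $(0,\infty)$. Indeed, $g(x)=0$ would imply $Z_j(nx)\ge0$ for all $n$.

Hence $\inf_{x\ge\ell}g(x)>0$, which completes the proof. ∎

The series in (2) therefore converges at the stated rate. Moreover, $(\Pi_1,\Pi_2)$ is the unique solution in $\mathcal M^2$ of
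$$
\Lambda_j=\gamma_j+\Lambda_kK_j,\qquad j=1,2. \tag{8}
$$

### 4.2 A signed Lévy measure must equal $\Pi_j$

Call a probability law on $[0,\infty)$ *admissible* if its Laplace transform is $\exp(-as-\Lambda[s])$ for some $a\ge0$ and $\Lambda\in\mathcal M$. Every infinitely divisible law on $[0,\infty)$ is admissible, but here $\Lambda$ need not be positive.

**Lemma 7.** *If the laws of $W_1$ and $W_2$ are both admissible, then (2) holds. In particular, both laws are infinitely divisible.*

*Proof.* Write $w_j(s)=\exp(-a_js-\Lambda_j[s])$ and fix $j$. On $\mathbb R\setminus\{0\}$ define
$$
M=a_k\nu_j+\int\Lambda_k(dx)\,P(Z_j(x)\in\cdot\,)+\int_0^\infty e^{-c_jt}P(Y_j(t)\in\cdot\,)\frac{dt}t .
$$
By (F1), $\int(1\wedge|y|)\,|M|(dy)<\infty$. Let $M_+\in\mathcal M$ be the restriction of $M$ to $(0,\infty)$. Let $M_-\in\mathcal M$ be the reflection of its restriction to $(-\infty,0)$. By (6) and Fubini's theorem, for $s\in i\mathbb R$,
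$$
\zeta_j(s)\,w_k(\Phi_j(s))=\exp\big(-a_kd_js-M_+[s]-M_-[-s]\big).
$$
Apply (F2) to $Z_j$ to write $\Phi_j(s)=\kappa(-s)e^{\gamma[s]}$. Put
$$
\alpha=a_j-d_ja_k,\qquad \Delta=\Lambda_j-\gamma-M_+ .
$$
Then (7) becomes
$$
-\frac{\delta_k}{\delta_j}\,\kappa(-s)\,e^{M_-[-s]}=s\,e^{\alpha s+\Delta[s]},\qquad s\in i\mathbb R. \tag{9}
$$

The left side of (9) is analytic in the open left half-plane, and the right side is analytic in the open right half-plane. Both are continuous up to the imaginary axis. By Morera's theorem they form one entire function. It vanishes at 0, so it equals $sF(s)$ with $F$ entire.

On $\mathbb H$ we have $F(s)=e^{\alpha s+\Delta[s]}$, so $F(0)=1$. The function $F$ has no zeros, since $\operatorname{Re}\kappa(u)>0$ for $\operatorname{Re}u>0$. Also $|F(s)|\le Ce^{C|s|}$, since $|\kappa(u)|\le C(1+|u|)$ on $\mathbb H$. By Hadamard's theorem, $F(s)=e^{\chi s}$ for a constant $\chi$. This constant is real, because $F$ is positive on $[0,\infty)$.

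For real $u\ge1$ we have $\kappa(1)\le\kappa(u)\le\kappa(1)u$. Therefore, as $u\to\infty$,
$$
F(-u)=\frac{\delta_k\,\kappa(u)}{\delta_j\,u}\,e^{M_-[u]}=e^{o(u)}.
$$
So $\chi=0$, and $\alpha s+\Delta[s]=0$ for all $s\ge0$. It follows that $\alpha=0$ and $\Delta=0$.

This holds for both values of $j$. From $a_1=d_1a_2$, $a_2=d_2a_1$ and $d_1d_2<1$ we get $a_1=a_2=0$. The equation $\Delta=0$ is then exactly (8). Hence $\Lambda_j=\Pi_j$. ∎

It remains to prove admissibility.

### 4.3 Compound Poisson input

Suppose $b=0$ and $\nu$ is finite. For $u\in[0,1]$, consider the stable model with Lévy measure $u\nu$, and let $\pi_j^u$ be the law of $W_j$ in that model. Let
$$
U=\{u\in[0,1]:\ \pi_1^u\text{ and }\pi_2^u\text{ are infinitely divisible}\}.
$$
At $u=0$ both laws are the unit mass at 0, so $0\in U$. We show that $U$ is closed and open in $[0,1]$.

*The laws $\pi^u_j$ are continuous in total variation.* Give each arrival an independent uniform mark. In model $u$, keep the arrivals with mark at most $u$. Use representation (1).

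There is an almost surely finite time after which both coordinates of $X$ are negative in model $1$, and hence in every model. Only finitely many arrivals precede that time. For fixed $u_0$, almost surely none of them has mark $u_0$. Thus $P(V^u\ne V^{u_0})\to0$ as $u\to u_0$. The conditioning events have probability $p_k-u\rho_k\ge\delta_k$. Therefore $\pi_j^u\to\pi_j^{u_0}$ in total variation.

*$U$ is closed*, because weak limits of infinitely divisible laws are infinitely divisible.

*$U$ is open.* First, each $\pi_j^u$ has an atom at 0. To see this, choose $m>0$ with $P(V_1\le m,V_2\le m)>0$. With positive probability, during the next $3m$ time units nothing arrives, the server spends at least $m$ at each queue, and it ends at queue $k$.

Let $u_0\in U$. An infinitely divisible law on $[0,\infty)$ with an atom at 0 is compound Poisson, as one sees by letting $s\to\infty$ in its transform. So $\pi_j^{u_0}=\exp_*(\Lambda_0)$ in the Banach algebra of finite real signed measures on $[0,\infty)$ under convolution.

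For $u$ near $u_0$, the element $\exp_*(-\Lambda_0)*\pi_j^u$ is at distance less than 1 from the identity. The logarithmic series then gives $\pi_j^u=\exp_*(\Lambda)$ for a finite real signed measure $\Lambda$. Comparing total masses shows that $\Lambda([0,\infty))=0$. So the transform of $\pi_j^u$ is $\exp\int(e^{-sy}-1)\,\Lambda(dy)$, and $\pi^u_j$ is admissible. This holds for both $j$, and Lemma 7 gives $u\in U$.

Hence $U=[0,1]$, and the theorem holds for compound Poisson input.

### 4.4 General input

Let $N$ be an independent unit-rate Poisson process, and set
$$
u_n(t)=N(nt)/n,\qquad J^n(t)=J(u_n(t)).
$$
Then $J^n$ is compound Poisson and has the same means as $J$. Its exponent $n(1-e^{-\eta/n})$ converges to $\eta$.

We claim that the suprema in (1) converge almost surely. By the strong law, for every $\epsilon>0$ there is a finite random $C_\epsilon$ with $|u_n(t)-t|\le\epsilon t+C_\epsilon/n$ for all $n$ and $t$. Since $A_j$ is 1-Lipschitz,
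$$
X_j^n(t):=J_j^n(t)-A_j(t)\le X_j(u_n(t))+|u_n(t)-t| .
$$
Taking $\epsilon$ small shows that the right side is negative beyond a finite random time that does not depend on $n$. On bounded intervals $u_n(t)\to t$ uniformly. Hence $\limsup_n\sup_tX_j^n(t)\le\sup_tX_j(t)$.

Conversely, $X_j^n(t)\to X_j(t)$ at every continuity point of $J_j$. These points are dense and $X_j$ is right-continuous, so $\liminf_n\sup_tX_j^n(t)\ge\sup_tX_j(t)$. This proves the claim.

Thus $\phi_j^n\to\phi_j$. Equation (4) with $s_1,s_2>0$ gives $w_j^n\to w_j$ on $(0,\infty)$. So the law of $W_j$ is a weak limit of infinitely divisible laws. It is therefore infinitely divisible, and Lemma 7 completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

For fluid input, $X_1(t)+X_2(t)=-\delta t$. Both parts of the theorem use one family of martingales.

Fix $j$ and $n\ge1$. Abbreviate
$$
\alpha=\beta_{k,n-1},\quad\beta=\beta_{j,n},\quad v=q_{k,n-1},\quad u=q_{j,n}=r_jv,\quad\bar\rho_i=1-\rho_i .
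$$
With $D=c_j(1-u)/(\delta u)$, the definitions read
$$
\alpha=D\rho_j(1-v),\qquad\beta=D\bar\rho_k(1-r_1r_2v).
$$
Since $\bar\rho_k>\rho_j$, we have $\beta>\alpha\ge0$. Using $r_1r_2=\rho_1\rho_2/(\bar\rho_1\bar\rho_2)$ and $\bar\rho_1\bar\rho_2-\rho_1\rho_2=\delta$, we obtain
$$
\bar\rho_j\beta-\rho_k\alpha=c_j(1/u-1),\qquad\rho_j\beta-\bar\rho_k\alpha=c_k(1-u).
$$
These two identities say that the generator of $(X,I)$ annihilates $u^{1\{i=j\}}e^{\beta x_j+\alpha x_k}$ in the states $i=j$ and $i=k$ respectively. Hence
$$
\mathsf M_t=u^{1\{I(t)=j\}}e^{\beta X_j(t)+\alpha X_k(t)}=u^{1\{I(t)=j\}}e^{(\beta-\alpha)X_j(t)-\alpha\delta t}
$$
is a martingale. It is bounded while $X_j$ stays below a fixed level, and it tends to 0 almost surely.

**Part (a).** Up to time $\tau_k(x)$ we have $X_j\le x$. Optional stopping with $I(0)=k$ gives $Ee^{\beta Z_j(x)}=e^{\alpha x}$.

The process $Z_j(x)=x-\delta\tau_k(x)$ has no positive jumps and has drift $d_j>0$. Stopping the martingale $e^{\beta Z_j(x)-\alpha x}$ at the first passage $S(y)$ above $y$ gives
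$$
E[e^{-\alpha S(y)};S(y)<\infty]=e^{-\beta y}.
$$
Write $m_a(dy)=e^{-ay}\,dy/y$. By (F3), the last identity means that
$$
m_{\beta_{k,n-1}}K_j=m_{\beta_{j,n}}\qquad(n\ge1). \tag{10}
$$
Next, $Y_j(t)=(\rho_j-1)t+Z_j(\rho_kt)\le-\delta t$, so $Y_j$ contributes nothing to $\gamma_j$. Since $\beta_{k,0}=0$, we get $\gamma_j=m_0K_j=m_{\beta_{j,1}}$. By (2) and (10),
$$
\Pi_j=\sum_{n\ge1}m_{\beta_{j,n}}.
$$
The measure $m_\beta$ is the Lévy measure of the exponential law with rate $\beta$. This proves the formula for $W_j$.

Adding the two equations (4) at $s_1=s_2=s$ gives $\delta\,Ee^{-s(V_1+V_2)}=\delta_2w_1(s)+\delta_1w_2(s)$. This is the mixture statement.

**Part (b).** We adapt the alternating-crossing argument that Doob [9] used for Brownian motion between two lines. Write $P_i$ for the law with $I(0)=i$. Let $G_{j,n}$ be the event that there are times $t_1<\dots<t_n$ with
$$
X_j(t_1)>x_j,\quad X_k(t_2)>x_k,\quad X_j(t_3)>x_j,\quad\dots
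$$
We show by induction on $n\ge1$ that
$$
P_i(G_{j,n})=C_{j,n}\,q_{j,n}^{\,1\{i=j\}}\,e^{-\beta_{j,n}x_j-\beta_{k,n-1}x_k}. \tag{11}
$$

Let $T=\inf\{t:X_j(t)>x_j\}$. On $\{T<\infty\}$ we have $X_j(T)=x_j$ and $I(T)=k$. Also $x_k':=x_k-X_k(T)=x_1+x_2+\delta T\ge0$. Optional stopping of $\mathsf M$ gives
$$
E_i[e^{-\alpha x_k'};T<\infty]=u^{1\{i=j\}}e^{-\beta x_j-\alpha x_k}.
$$
For $n=1$ this is (11). For $n\ge2$, the event $G_{j,n}$ occurs exactly when $T<\infty$ and the process restarted at $T$ realizes $G_{k,n-1}$ with levels $x_j'=0$ and $x_k'$. By induction, this has conditional probability
$$
C_{k,n-1}q_{k,n-1}e^{-\alpha x_k'}=C_{j,n}e^{-\alpha x'_k}.
$$
Taking expectations proves (11).

The probabilities in (11) are summable. So the maximal length $n_*$ of an alternating sequence of crossings is integrable. Suppose $n_*\ge1$.

- For $1\le n<n_*$, both $G_{1,n}$ and $G_{2,n}$ occur, as we see by deleting initial or final times from a longest sequence.
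- For $n=n_*$, exactly one occurs. Indeed, the two levels are never exceeded simultaneously, because $X_1+X_2\le0$. If both events occurred, the earlier of their two starting times could be prepended to the other sequence, making it longer.

Therefore
$$
1\{n_*\ge1\}=\sum_{n\ge1}(-1)^{n-1}\big(1_{G_{1,n}}+1_{G_{2,n}}\big).
$$
By (1), the probability in (b) is $P_i(n_*=0)$. Taking expectations and using (11) finishes the proof. ∎

## 6. Heavy traffic

**Corollary 3.** *Assume fluid input, with $c_1,c_2$ fixed.*

(a) *Let $\rho_j=p_j-\varepsilon\theta_j$ with $\theta_1,\theta_2>0$. Put $\sigma^2=2p_1p_2/(c_1+c_2)$. Define $t_{j,0}=0$, $t_{j,n}=\theta_j+t_{k,n-1}$, and*
$$
\beta^*_{j,n}=\frac{2\,t_{j,n}\,t_{k,n+1}}{\sigma^2(\theta_1+\theta_2)},\qquad w_j^*(s)=\prod_{n\ge1}\frac{\beta^*_{j,n}}{\beta^*_{j,n}+s}.
$$
*Then, for $s_1,s_2>0$,*
$$
\lim_{\varepsilon\downarrow0}Ee^{-\varepsilon(s_1V_1+s_2V_2)}=\frac{\theta_1s_1w_2^*(s_2)+\theta_2s_2w_1^*(s_1)}{\theta_1s_1+\theta_2s_2+\frac{\sigma^2}2(s_1-s_2)^2}.
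$$

(b) *Let $c_1=c_2=c$ and $\rho_1=\rho_2=\frac12-\varepsilon$, where $0<\varepsilon<\frac12$. Define $h$ by $\tanh h=2\varepsilon$. Then*
$$
V_1+V_2\overset d=\frac{\sinh h}{2c}\sum_{n\ge1}\frac{\mathcal E_n}{\sinh(nh)\sinh((n+1)h)} . \tag{12}
$$
*As $\varepsilon\downarrow0$, the variable $\varepsilon(V_1+V_2)$ increases stochastically to $\sum_{n\ge1}\mathcal E_n/(4cn(n+1))$. Its Wasserstein-1 distance from this limit is exactly $\varepsilon/(2c)$.*

*Proof.* (a) We have $-\log r_j\sim\varepsilon\theta_j/(p_1p_2)$, $\delta=\varepsilon(\theta_1+\theta_2)$ and $c_jp_j=(c_1+c_2)p_1p_2$. Hence $\beta_{j,n}/\varepsilon\to\beta^*_{j,n}$. Moreover,
$$
\frac{(1-q_{j,n})(1-q_{k,n+1})}{q_{j,n}}\ge\frac{(1-q_{j,n})^2}{q_{j,n}}\ge(\log q_{j,n})^2 .
$$
So $\varepsilon/\beta_{j,n}\le C/n^2$ uniformly for small $\varepsilon$, and $w_j(\varepsilon s)\to w_j^*(s)$. Finally,
$$
c_1c_2-z_1(\varepsilon s)z_2(\varepsilon s)=\varepsilon^2\big[(c_1+c_2)\,\theta\cdot s+p_1p_2(s_1-s_2)^2\big]+O(\varepsilon^3).
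$$
Substituting into (3) gives the limit.

(b) Here $r_1=r_2=e^{-2h}$ and $\beta_{j,n}=2c\sinh(nh)\sinh((n+1)h)/\sinh h$. This gives (12). The coefficient of $\mathcal E_n$ in $\varepsilon(V_1+V_2)$ is
$$
\frac1{4c\cosh h}\cdot\frac{\sinh h}{\sinh(nh)}\cdot\frac{\sinh h}{\sinh((n+1)h)},
$$
which increases to $1/(4cn(n+1))$ as $h\downarrow0$.

For stochastically ordered laws, the Wasserstein-1 distance is the difference of the means. The coefficients in (12) equal $(\coth(nh)-\coth((n+1)h))/(2c)$, so their sum telescopes to give $\varepsilon E(V_1+V_2)=(1-2\varepsilon)/(4c)$. The limit has mean $1/(4c)$. ∎

**Comparison with [1].** For $c_1=c_2=c$ and $\theta_1=\theta_2=1$, we get $\beta^*_{j,n}=4cn(n+1)$. Euler's product then gives
$$
w_j^*(s)=\frac{\pi s}{4c\,\cosh\big(\frac\pi2\sqrt{s/c-1}\big)} .
$$
So part (a) reduces to Theorem 5.6 of [1].

For $\theta_1\ne\theta_2$, part (a) disagrees with the formula printed in Theorem 7.2 of the arXiv version of [1]. Take $\sigma=1$ and $\Theta=\theta_1+\theta_2$. That formula has a pole at $(\theta_k^2-\frac94\Theta^2)/(2\Theta)$. The poles of $w_j^*$ are $(\theta_k^2-(2m\Theta+\theta_k)^2)/(2\Theta)$ for $m\in\mathbb Z\setminus\{0\}$. They include that point only when $\theta_1=\theta_2$.

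Theorem 2 also gives the correlation that [1] estimates by simulation. In the symmetric case put $r=\rho/(1-\rho)$ and $\beta_n=\beta_{j,n}$. Equation (11) with $n=1$ gives $P(V_j>x)=\frac{1+r}2e^{-\beta_1x}$. Theorem 2(a) gives $\operatorname{Var}(V_1+V_2)=\sum_{n\ge1}\beta_n^{-2}$. Hence
$$
\operatorname{Corr}(V_1,V_2)=\frac2{(1+r)(3-r)}\sum_{n\ge1}\Big(\frac{\beta_1}{\beta_n}\Big)^2-1 .
$$
This is about $-0.3958$ at $\rho=0.2$ and $-0.4185$ at $\rho=0.4$. The simulated values in [1, Table 1] are $-0.3954$ and $-0.4184$.

## 7. Two parallel queues

Now give each queue its own unit-speed server. Thus $X_j(t)=J_j(t)-t$, and we assume $\delta_j:=1-\rho_j>0$. Time reversal again identifies $V$ with the pair of suprema of $X$. So $P(V_1\le x_1,V_2\le x_2)$ is also the probability that neither of two insurers, with claims $J_1,J_2$ and initial capitals $x_1,x_2$, is ever ruined.

Explicit transforms are known when the inputs are ordered [10, 11]. For unordered compound Poisson input there are solutions by boundary value methods, due to Baccelli, de Klein and Cohen; see the account in [10]. The next result needs no ordering and no conformal map.

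**Theorem 4.** *Let $J$ be any bivariate subordinator with $\rho_1,\rho_2<1$. Let $W_j$ have the law of $V_j$ given $V_k=0$. Define $Z_j$ and $K_j$ from $X$ as before, and put $\gamma_j=\int_0^\infty K_j(x,\cdot)\,dx/x$. Then (2) holds, with geometric convergence, and*
$$
(s_1+s_2-\eta(s))\,Ee^{-s\cdot V}=\delta_1s_1w_2(s_2)+\delta_2s_2w_1(s_1). \tag{13}
$$

*Proof.* Now $dL_j=(1-b_j)1\{V_j=0\}\,dt$, and the derivation of (4) gives (13).

The proof of Lemma 5, with $\xi=X$, shows that $Z_j$ is a Lévy process of bounded variation that tends to $-\infty$. It also gives $\Phi_j(s)=\eta(s^*)-s$. Hence $d_j=-(1-b_j)/(1-b_k)<0$. Evaluating (13) at $s^*$ gives (7) with $\zeta_j=1$.

Lemma 6 holds with $d_j^+=0$. In Lemma 7, omit the term containing $Y_j$. The conclusion $a_j=d_ja_k$ again forces $a_1=a_2=0$, now because $a_1,a_2\ge0$ and $d_j<0$. Sections 4.3 and 4.4 apply with $A_j(t)=t$, $p_j=1$ and no condition on the server position, using (13) in place of (4). ∎
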